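# A short proof of the family Floer mirror theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan proved that a semipositive Lagrangian torus fibration has a non-archimedean SYZ mirror with a superpotential, glued from counts of holomorphic discs. We give a short proof from the same Floer-theoretic foundations. By the divisor axiom, the chain-level Maurer–Cartan equation is invariant under ordinary abelian gauge transformations. Its solutions modulo gauge, with coefficients in a Banach algebra, form a functor represented by the mirror chart. For a family of fibres over a simplex, restriction to any vertex is an isomorphism of these functors. Intervals then give the gluing maps, and triangles give the cocycle condition.

## 1. Introduction

### 1.1 The theorem

Let $\Lambda=\mathbb C((T^{\mathbb R}))$ be the Novikov field, with $|T^\lambda|=e^{-\lambda}$, and let $U_\Lambda$ be its group of elements of norm one. Analytic spaces are Berkovich spaces over $\Lambda$. Closed points are meant in the rigid-analytic sense. They are the $\Lambda$-points, since $\Lambda$ is algebraically closed.

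Let $(X,\omega)$ be a symplectic $2n$-manifold that is closed or convex at infinity. Let $\pi_0:X_0\to B_0$ be a smooth proper Lagrangian torus fibration of an open subset of $X$, with fibres $L_q$. Write $\mathfrak J$ for the space of tame almost complex structures, with the usual convexity condition at infinity. For compact $K\subset B_0$, let $\mathfrak J_K$ consist of those $J$ for which every $J$-holomorphic stable disc on a fibre over $K$ has Maslov index $\mu\ge0$. Yuan's assumptions are:

- **(A1)** $B_0$ is connected, and every $\mathfrak J_K$ is nonempty, open and connected.
- **(A2)** The obstruction ideal of every fibre vanishes. Its definition is recalled in §3.

Assumption (A1) need not provide one $J$ that works for all fibres. So the construction, like Yuan's, uses a *ray*: a smooth path $(J^t)_{t\ge0}$ in $\mathfrak J$ that eventually stays in each $\mathfrak J_K$. A homotopy of rays is required to have this property uniformly in the homotopy parameter.

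**Theorem** (Yuan [Y1, Theorems 1.1 and 1.4]). *Assume (A1) and (A2). There are an analytic space $X_0^\vee$, an analytic function $W^\vee$ on it, and an affinoid torus fibration $\pi^\vee:X_0^\vee\to B_0$. Near each $q$, this triple is given by the Floer-theoretic chart and disc potential of $L_q$. The charts are glued by the wall-crossing maps (7), which involve only classes of Maslov index zero. Moreover:*

*(i) The triple is unique up to isomorphism in the following sense. Over each relatively compact open subset of $B_0$, it is independent of all choices. Over $B_0$, it depends at most on the homotopy class of the ray. It is independent of all choices over $B_0$ if $B_0$ is compact or the $\mathfrak J_K$ are simply connected.*

*(ii) The maps $\pi^\vee$ and $\pi_0$ induce the same integral affine structure on $B_0$.*

*(iii) The set of closed points of $X_0^\vee$ is $\bigsqcup_q H^1(L_q;U_\Lambda)$, and $\pi^\vee$ sends $H^1(L_q;U_\Lambda)$ to $q$.*

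*Without (A2) the same holds, except that $X_0^\vee$ is locally the zero locus of the obstruction ideal inside such an affinoid torus fibration. Its closed points then form the corresponding subset of the set in (iii).*

The statement in [Y1] does not spell out the meaning of "unique". Its proof, at the end of §4 there, shows independence of choices over each compact $K$, and then takes a union along a chosen sequence of almost complex structures. Part (i) contains that result and adds the global assertions. For a noncompact base, neither proof compares non-homotopic rays globally.

### 1.2 Earlier work

The uncorrected mirror is due to Kontsevich and Soibelman [KS]. Abouzaid [Ab] proves homological mirror symmetry in the uncorrected setting. Auroux [Au1] described the superpotential and its wall-crossing.

Fukaya [Fu] constructed the local analytic charts and proposed gluing Maurer–Cartan spaces. Tu [Tu] found the gluing formula and treated unobstructed fibres with vanishing Maslov class. Yuan questioned whether that argument gives the analytic cocycle condition, and proved the theorem above.

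To my knowledge, Yuan's is the only proof in this generality, and recent applications such as [YY] rely on it. The sequel [Y2] simplifies parts of the method but explicitly leaves the cocycle condition aside. Auroux [Au2] showed that the cocycle condition can fail without semipositivity.

Beyond the foundational results in §2.2 below, Yuan's proof uses:

- a homotopy theory of $A_\infty$ morphisms that preserves units and the divisor axiom, with a Whitehead theorem for it;
- parametrized Hodge theory and minimal models of pseudo-isotopies;
- integration of pseudo-isotopies to $A_\infty$ morphisms;
- computations showing that the resulting errors lie in the obstruction ideal;
- a uniform version of the reverse isoperimetric inequality of [GS].

### 1.3 What is new

The contribution here is a proof that needs none of those five ingredients. It rests on two statements:

1. The mirror chart represents a functor of chain-level solutions modulo abelian gauge transformations (Proposition 3).
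2. For a family over a simplex, restriction to a vertex is an isomorphism of these functors (Proposition 4).

It is pointed out in [Y1, Y2] that a bijection of Maurer–Cartan sets need not be analytic. Our bijections are natural in the coefficient algebra, so they are analytic by Yoneda's lemma.

The proof also gives slightly more. It keeps the non-reduced structure, whereas [Y1, §4] passes to radicals. The gluing (Proposition 6) needs no openness or connectedness assumption.

Several ideas are borrowed. The gauge fixing and the use of the Bianchi identity follow Kuranishi [Ku]. Proposition 4 is in the spirit of Goldman and Millson [GM]. Viewing the Maurer–Cartan equation as a corrected flatness equation goes back to Witten [Wi]. Deducing convergence from tameness is Fukaya's trick [Fu, §13].

## 2. Standard inputs

### 2.1 The uncorrected mirror

Action–angle coordinates identify $H_1(L_q;\mathbb Z)$ with a lattice in $T_q^*B_0$. A function $\ell$ is *integral affine* if $d\ell$ lies in this lattice. If a disc class $\beta$ is transported to nearby fibres, its area $E_\beta$ is such a function. We fix signs so that $dE_\beta=\partial\beta$.

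A *polytope* will mean a compact convex rational polytope with nonempty interior in an affine chart. For a polytope $\Delta$, let $\mathcal O(\Delta)$ be the ring of series $\sum a_\ell z^\ell$, where $a_\ell\in\mathbb C$ and $\ell$ is integral affine. We require that only finitely many nonzero terms have $\min_\Delta\ell$ below any given bound. Put
$$z^\ell z^{\ell'}=z^{\ell+\ell'},\qquad z^\lambda=T^\lambda\ \ (\lambda\in\mathbb R),\qquad \Big\|\sum a_\ell z^\ell\Big\|=\max_{a_\ell\ne0}e^{-\min_\Delta\ell}.$$

For integral affine coordinates $\ell_1,\dots,\ell_n$, set $Y_i=z^{\ell_i}$ and $\operatorname{trop}=(-\log|Y_i|)_i$. Then $\mathcal O(\Delta)$ is the affinoid algebra of $\operatorname{trop}^{-1}(\Delta)$ [EKL, §3.1]. In particular it is Noetherian and its ideals are closed.

These affinoids glue to the uncorrected mirror $\tau:\mathcal T\to B_0$, with $\ell\circ\tau=-\log|z^\ell|$. An *affinoid torus fibration* is a map locally isomorphic to trop. It induces an integral affine structure on its base, which for trop is the standard one [KS, §4.1].

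The closed points of $\tau^{-1}(q)$ are the homomorphisms
$$z^\ell\longmapsto T^{\ell(q)}\,\xi(d\ell),\qquad \xi\in\operatorname{Hom}(H_1(L_q;\mathbb Z),U_\Lambda)=H^1(L_q;U_\Lambda).$$

### 2.2 Disc counts on the de Rham complex

Let $L$ be a closed connected spin Lagrangian. Our fibres carry their translation-invariant spin structures; any locally constant choice of relative spin structures works equally well. Maslov indices are even.

Let $P$ be a simplex of dimension at most two, and let $(J_p)_{p\in P}$ be a smooth family in $\mathfrak J$. Families over simplices are always collared, meaning constant in the normal directions near each face. Let $G\subset H_2(X,L;\mathbb Z)$ be the monoid generated by the classes of $J_p$-holomorphic stable discs, for $p\in P$. Put $G^+=G\setminus\{0\}$.

A choice of virtual perturbation data on the parametrized moduli spaces gives real multilinear operations
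$$m_{k,\beta}:\Omega(P\times L)^{\otimes k}\to\Omega(P\times L),\qquad k\ge0,$$
of degree $2-k-\mu(\beta)$. They vanish for $\beta\notin G$. We call such a collection a *Floer structure*, and use the following properties.

**(I1) Compactness.** Elements of $G^+$ have positive area, and only finitely many have area below a given bound.

**(I2) $A_\infty$ relations.** For $1$-forms $x_1,\dots,x_k$,
$$\sum_{\beta'+\beta''=\beta}\ \sum_{i,l} m_{k-l+1,\beta'}\big(x_1,\dots,x_i,m_{l,\beta''}(x_{i+1},\dots,x_{i+l}),\dots,x_k\big)=0.$$
Also $m_{1,0}=d$ and $m_{2,0}(x,x')=(-1)^{\deg x}x\wedge x'$. The other $m_{k,0}$ vanish.

**(I3) Unit and divisor axioms.** For $\beta\neq0$, we have $m_{k,\beta}(\dots,1,\dots)=0$. For $\beta\ne0$ and a closed $1$-form $c$,
$$\sum_{i=0}^k m_{k+1,\beta}(x_1,\dots,x_i,c,x_{i+1},\dots,x_k)=\langle\partial\beta,c\rangle\, m_{k,\beta}(x_1,\dots,x_k).$$

**(I4) Faces.** A Floer structure induces one on each face, and restriction of forms commutes with the operations. Floer structures exist, and compatible choices on the proper faces extend over $P$.

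**(I5) Diffeomorphisms.** Let $(g_p)$ be a family of compactly supported diffeomorphisms of $X$ taking $L$, with its spin structure, to a Lagrangian $L'$. Suppose that all $(g_p)_*J_p$ are tame. Then $(p,x)\mapsto(p,g_p(x))$ carries Floer structures to Floer structures.

These are the foundations of Fukaya and Fukaya–Oh–Ohta–Ono. See [Fu], especially §§11–14 and Lemmas 13.1 and 13.4. For general parameter spaces, see [FOOO2, Chapter 17 and Theorem 21.35] and [FOOO3, Theorem 2.16].

With or without parameters, (I3) expresses compatibility with forgetting a boundary marked point. Integration along boundary arcs kills functions, and the arcs add up to the whole boundary. Property (I5) is transport of structure, since composition with $g_p$ identifies the moduli spaces together with their evaluation and forgetful maps.

Yuan's proof takes these same foundations as input, in this parametrized form [Y1, §§2.5, 3.3]. We use no other Floer theory.

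## 3. Charts

Call a connected open set $U\subset B_0$ *small* for a set $\mathcal J\subset\mathfrak J$ if the following holds. There is a smooth family $(f_u)_{u\in U}$ of diffeomorphisms of $X$, supported in one compact set, such that $f_{vu}=f_vf_u^{-1}$ maps $L_u$ onto $L_v$ and
$$\tfrac12\,\omega(\zeta,J\zeta)\le (f_{vu}^*\omega)(\zeta,J\zeta)\le 2\,\omega(\zeta,J\zeta)\tag{1}$$
for all $u,v\in U$, $J\in\mathcal J$ and $\zeta\in TX$.

**Lemma 1.** *If $\mathcal J$ is compact, every sufficiently small connected open neighbourhood of a point $q$ is small for $\mathcal J$.*

*Proof.* Take coordinates centred at $q$. Choose compactly supported vector fields $V_i$ on $X$ that lift the coordinate vector fields over a neighbourhood of $q$. Let $f_u$ be the time-one flow of $\sum u_iV_i$. For $u$ near $q$, it maps $L_q$ onto $L_u$.

As $u,v\to q$, the maps $f_{vu}$ tend to the identity in $C^1$. Over the compact support, $\omega(\zeta,J\zeta)$ has a positive lower bound for unit vectors $\zeta$ and $J\in\mathcal J$. This gives (1). ∎

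Consider a family $(q(p),J_p)_{p\in P}$ such that $q(p)\in U$, $J_p\in\mathfrak J_{\{q(p)\}}$, and $U$ is small for $\{J_p\}$. Fix $u\in U$. The maps $f_{u,q(p)}$ identify
$$L_\sigma=\{(p,x):p\in P,\ x\in L_{q(p)}\}$$
with $P\times L_u$. By (1), they take the $J_p$ to tame structures. So §2.2 gives a notion of Floer structure on $\Omega(L_\sigma)$. By (I5), this notion does not depend on $u$ or on the diffeomorphisms.

A *cell* $\sigma$ over $U$ is such a family together with a Floer structure. We call it a vertex, edge or triangle according to $\dim P$. Homology classes on different fibres are identified by transport in $U$, which the $f_{vu}$ show to be independent of the path. Every $\beta\in G$ has $\mu(\beta)\ge0$.

**Convergence.** Integrating (1) over a $J_p$-holomorphic stable disc of class $\beta$ gives
$$\tfrac12E_\beta(q(p))\le E_\beta(v)\le 2E_\beta(q(p))\qquad(v\in U).$$
Hence
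$$E_\beta(v)\ge\tfrac14E_\beta(u)\qquad(u,v\in U).\tag{2}$$
By additivity, (2) holds for all $\beta\in G$.

Put $z_\beta=z^{E_\beta}$. By (2) and (I1), there is $\theta<1$ such that, on every polytope in $U$,
$$\|z_\beta\|\le\theta\quad(\beta\in G^+),\qquad \|z_\beta\|\to0.$$
Thus every series $\sum_{\beta\in G}a_\beta z_\beta$ with real coefficients is analytic on $\mathcal T|_U$.

**The chart of a cell.** Write $\Omega=\Omega(L_\sigma)$. A *splitting* is a decomposition of graded vector spaces
$$\Omega=\mathcal H\oplus d\Omega\oplus C,\qquad \ker d=\mathcal H\oplus d\Omega.$$
Splittings exist by linear algebra; no continuity is required. Let $\Pi$ be the projection onto $\mathcal H\cong H^*(L_u;\mathbb R)$. Let $h$ be the inverse of $d:C\to d\Omega$, extended by zero on $\mathcal H\oplus C$. Then
$$1=\Pi+dh+hd.\tag{3}$$

For $\beta\in G^+$, define by induction on area
$$n_\beta=\sum_{k\ge0}\ \sum_{\substack{\beta_0+\dots+\beta_k=\beta\\ \beta_i\in G^+}}m_{k,\beta_0}(b_{\beta_1},\dots,b_{\beta_k}),\qquad b_\beta=-h\,n_\beta.\tag{4}$$
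The sums are finite by (I1). The form $n_\beta$ has degree $2-\mu(\beta)$. So $b_\beta$ is a $1$-form when $\mu(\beta)=0$, and vanishes otherwise. Put
$$Q=\sum_{\mu(\beta)=0}z_\beta\,\Pi n_\beta,\qquad W=\sum_{\mu(\beta)=2}z_\beta\,\Pi n_\beta.\tag{5}$$
These are analytic on $\mathcal T|_U$, with values in $H^2(L_u)$ and $H^0(L_u)$ respectively. Let $\mathfrak a$ be the ideal generated by the components of $Q$. The *chart* $Z_\sigma\subset\mathcal T|_U$ is the closed analytic subspace defined by $\mathfrak a$.

For a vertex at $q$ with the Hodge splitting, these are Yuan's *obstruction ideal*, *disc potential* and chart. Indeed, $z_\beta=T^{E_\beta(q)}Y^{\partial\beta}$ in coordinates centred at $q$. Moreover, (4) is the recursion defining the curvature terms $m^{\mathrm{can}}_{0,\beta}=\Pi n_\beta$ of the canonical model [FOOO1, §5.4]. That recursion also allows $(k,\beta_0)=(2,0)$, but those terms sum to $-\sum b_{\beta_1}\wedge b_{\beta_2}=0$.

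## 4. The functor represented by a chart

A *test algebra* is a commutative non-archimedean Banach $\Lambda$-algebra $R$ with submultiplicative norm and $\|1\|\le1$. *Morphisms* are $\Lambda$-algebra homomorphisms of norm at most one. Both $\mathcal O(\Delta)$ and $\mathcal O(\Delta)/\mathfrak a$, with the quotient norm, are test algebras.

For a real vector space $V$ with algebraic basis $(e_i)$, let $V_R$ be the completion of $V\otimes_{\mathbb R}R$ for the norm $\|\sum e_i\otimes r_i\|=\max\|r_i\|$. Nonzero real numbers have norm one in $\Lambda$. Therefore this norm is independent of the basis, and **every real multilinear map extends $R$-multilinearly with norm at most one**. This applies to $d$, $h$, $\Pi$, the $m_{k,\beta}$ and restriction maps. Multilinear identities between them persist.

Fix a cell $\sigma$ over $U$ and a polytope $\Delta\subset U$. A *configuration* over $R$ is a pair $(y,b)$, where $y:\mathcal O(\Delta)\to R$ is a morphism and $b\in\Omega^1_R$ has $\|b\|<1$. For even $j\ge0$, put
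$$N_j(y,b)=\sum_{\beta\in G^+,\ \mu(\beta)=j}y(z_\beta)\sum_{k\ge0} m_{k,\beta}(b^{\otimes k}),$$
$$D_jx=\sum_{\beta\in G^+,\ \mu(\beta)=j}y(z_\beta)\sum_{k,l\ge0}m_{k+l+1,\beta}(b^{\otimes k},x,b^{\otimes l}).$$
The terms tend to zero, so these series converge and may be rearranged freely. The operator $D_j$ has degree $1-j$ and norm at most $\theta$. The form $N_j$ has degree $2-j$ and is $\theta$-Lipschitz in $b$. In particular $N_j=0$ for $j>2$. Define
$$F=db+N_0(y,b)\in\Omega^2_R,\qquad w=N_2(y,b)\in\Omega^0_R.$$

Let $\Omega^1_{\mathrm{cl}}$ denote the closed $1$-forms. The *gauge group* is the additive group of $c\in(\Omega^1_{\mathrm{cl}})_R$ with $\|c\|<1$. It acts by
$$(y,b)\longmapsto(ye^c,\ b-c),\qquad (ye^c)(z^\ell)=y(z^\ell)\exp\langle d\ell,c\rangle.\tag{6}$$
The exponential factor has norm at most one, is multiplicative in $\ell$, and equals $1$ for constant $\ell$. So $ye^c$ is again a morphism.

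**Lemma 2.**

*(a) $F$ and $w$ are gauge invariant.*

*(b) $dF=-D_0F$.*

*(c) If $F=0$, then $w$ is a constant function, that is, an element of $R$.*

*Proof.* (a) Fix $\beta\in G^+$ and write $p_k(b)=m_{k,\beta}(b^{\otimes k})$. By (I3), we have an identity of polynomials in $t$:
$$\tfrac{d}{dt}\,p_{k+1}(b-tc)=-\langle\partial\beta,c\rangle\,p_k(b-tc).$$
Taylor's formula gives
$$p_k(b-c)=\sum_{i=0}^k\frac{(-\langle\partial\beta,c\rangle)^i}{i!}\,p_{k-i}(b).$$
Hence $\sum_kp_k(b-c)=e^{-\langle\partial\beta,c\rangle}\sum_kp_k(b)$. Replacing $y$ by $ye^c$ multiplies $y(z_\beta)$ by the inverse factor. Finally, $d(b-c)=db$.

(b) Put all inputs in (I2) equal to $b$, multiply by $y(z_\beta)$, and sum over $k$ and $\beta$. Graded commutativity gives $m_{2,0}(b,b)=0$ and $m_{2,0}(b,x)+m_{2,0}(x,b)=0$. What remains is
$$(d+D_0+D_2+\cdots)(F+w)=0.$$
Its components of degree three and one are
$$dF+D_0F=0,\qquad dw+D_0w+D_2F=0.$$

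(c) Put $w'=w-\Pi w$. The function $\Pi w$ is constant, so $D_0\Pi w=0$ by (I3). If $F=0$, then (3) and the degree-one identity give
$$w'=h\,dw=-hD_0w=-hD_0w'.$$
Since $\|hD_0\|\le\theta<1$, it follows that $w'=0$. ∎

Define
$$\mathcal M_\sigma(R)=\{(y,b):F(y,b)=0\}\big/\text{gauge}.$$
This is a functor of $R$, and $w:\mathcal M_\sigma(R)\to R$ is a natural map. Neither depends on a splitting.

**Proposition 3.** *Choose a splitting, and put $b(y)=\sum y(z_\beta)\,b_\beta$. Then $y\mapsto[y,b(y)]$ is a natural bijection*
$$\operatorname{Hom}(\mathcal O(\Delta)/\mathfrak a,\ R)\longrightarrow\mathcal M_\sigma(R).$$
*Under this bijection, $w=y(W)$.*

*Proof.* Since $\Omega^1=\Omega^1_{\mathrm{cl}}\oplus C^1$, each gauge orbit contains exactly one configuration with $b\in C^1_R$. For such a configuration,
$$hF=b+hN_0(y,b).$$
The map $b\mapsto-hN_0(y,b)$ is $\theta$-Lipschitz, so it has at most one fixed point. By (4),
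$$N_j(y,b(y))=\sum_{\mu(\beta)=j}y(z_\beta)\,n_\beta,$$
so $b(y)\in C^1_R$ is a fixed point. Thus $hF=0$ if and only if $b=b(y)$.

For $b=b(y)$, we have $\Pi F=y(Q)$ and $\Pi w=y(W)$. By (3) and Lemma 2(b),
$$F=\Pi F+h\,dF=y(Q)-hD_0F.$$
As $\|hD_0\|<1$, we get $F=0$ if and only if $y(Q)=0$. The latter says that $y$ factors through $\mathcal O(\Delta)/\mathfrak a$. In that case $w=\Pi w=y(W)$, by Lemma 2(c). ∎

By (I4), restriction of $b$ to a face $\sigma'$ gives a natural map $\mathcal M_\sigma\to\mathcal M_{\sigma'}$. It preserves $w$.

**Proposition 4.** *For every vertex $v$ of $\sigma$, the restriction $r^\sigma_v:\mathcal M_\sigma\to\mathcal M_v$ is an isomorphism.*

*Proof.* Let $\iota:L_v\to L_\sigma$ be the inclusion. A trivialization $L_\sigma\cong P\times L_v$ gives a retraction $\mathrm{pr}:L_\sigma\to L_v$ and a decomposition of complexes
$$\Omega(L_\sigma)=\mathrm{pr}^*\Omega(L_v)\oplus\ker\iota^*.$$
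The second summand is acyclic, because $P$ is contractible. Take any splitting of $\Omega(L_v)$ and any splitting of $\ker\iota^*$, and use their direct sum for $\sigma$.

Then $\iota^*$ commutes with $h$ and $\Pi$. It also commutes with all $m_{k,\beta}$. By induction in (4),
$$\iota^*n^\sigma_\beta=n^v_\beta,\qquad \iota^*b^\sigma_\beta=b^v_\beta.$$
Hence $Q_\sigma=Q_v$ and $\iota^*b^\sigma(y)=b^v(y)$. Under the bijections of Proposition 3, the map $r_v^\sigma$ is therefore the identity. ∎

**Corollary 5.** *Fix an arbitrary splitting at each vertex.*

*(a) An edge $e$ over $U$, with vertices $0$ and $1$, determines an isomorphism $\varphi_e:Z_0\to Z_1$ over $U$ with $\varphi_e^*W_1=W_0$. It has the form*
$$\varphi_e^*z^\ell=z^\ell\exp\sum_{\beta\in G^+,\ \mu(\beta)=0}\langle d\ell,c_\beta\rangle\,z_\beta,\qquad c_\beta\in H^1(L_u;\mathbb R).\tag{7}$$

*(b) The edges of a triangle satisfy $\varphi_{e_{02}}=\varphi_{e_{12}}\circ\varphi_{e_{01}}$.*

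*Proof.* (a) The map $r^e_1(r^e_0)^{-1}$ is an isomorphism of functors preserving $w$. By Proposition 3 and Yoneda's lemma, it comes from an isomorphism of affinoid algebras
$$\mathcal O(\Delta)/\mathfrak a_1\longrightarrow\mathcal O(\Delta)/\mathfrak a_0$$
that takes $W_1$ to $W_0$.

To compute it, extend the splitting at $0$ to $e$ as in Proposition 4. The solution $(y,b^0(y))$ extends to $(y,b^e(y))$. Restrict this solution to the vertex $1$, and use (6) to remove the component of $\iota_1^*b^e(y)$ in the closed forms. This gives (7), with $c_\beta=\Pi_1\iota_1^*b^e_\beta$.

Formula (7) is independent of $\Delta$. It preserves each $|z^\ell|$, because the exponent has norm less than one. So these isomorphisms commute with $\tau$ and patch over $U$.

(b) Restriction from the triangle $\sigma$ to a vertex factors through each edge containing that vertex. Hence $\varphi_{e_{ij}}$ represents $r^\sigma_j(r^\sigma_i)^{-1}$. The claim is the identity
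$$r^\sigma_2(r^\sigma_0)^{-1}=r^\sigma_2(r^\sigma_1)^{-1}\circ r^\sigma_1(r^\sigma_0)^{-1}.\qquad∎$$

## 5. Gluing

A *$J$-field* on an open set $B\subset B_0$ is a smooth family $(J_q)_{q\in B}$ with $J_q\in\mathfrak J_{\{q\}}$. The next result uses neither (A1) nor (A2).

**Proposition 6.** *A $J$-field determines an analytic space $X^\vee$, an analytic function $W^\vee$ and a map $\pi^\vee:X^\vee\to B$, up to canonical isomorphism and compatibly with restriction to open subsets.*

*For every $q\in B$, and every Floer structure and splitting for $(L_q,J_q)$, this triple is identified with $(Z,W,\tau)$ over a neighbourhood of $q$.*

*Smoothly homotopic $J$-fields give isomorphic triples.*

*Proof.* To treat existence and homotopy invariance together, let $(J_{q,t})$ be a smooth family of $J$-fields indexed by $t\in I$, where $I$ is a point or $[0,1]$.

*The cover.* Call an open set $U\subset B$ *good* if it is convex in an affine chart and small for $\{J_{u,t}:u\in U,\ t\in I\}$. Good sets cover $B$, by Lemma 1.

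Choose connected open neighbourhoods $U_q$ of all points $q\in B$ so that any three of them with a common point lie in one good set. To do this, fix a Riemannian metric. Let $\delta(q)$ be the supremum of the radii $\le1$ for which the ball about $q$ lies in a good set. Take for $U_q$ the ball of radius $\delta(q)/4$. Three such balls with a common point lie within distance $3\delta(q)/4$ of the centre $q$ with the largest $\delta(q)$, as required.

*The atlas.* An index $i$ consists of a point $(q,t)\in B\times I$, a Floer structure for $(L_q,J_{q,t})$, and a splitting. We use **all** indices. Each gives a chart $Z_i$ over $U_i:=U_q$, with potential $W_i$.

If $U_i$ meets $U_j$, join the two points by a path in $(U_i\cup U_j)\times I$. By (I4), the two Floer structures extend over this path to give an edge. Corollary 5(a) then gives an isomorphism $\varphi_{ji}$ from $Z_i$ to $Z_j$ over $U_i\cap U_j$.

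Suppose $U_i,U_j,U_k$ have a common point. The three paths lie in $U\times I$ for some good set $U$. This set is convex, so the paths bound a collared triangle in it. By (I4), their Floer structures extend over the triangle. Corollary 5(b) gives
$$\varphi_{ki}=\varphi_{kj}\circ\varphi_{ji}\qquad\text{over }U_i\cap U_j\cap U_k.$$

This holds for arbitrary, independent choices of the three edges. Taking $j=i$ and varying only the edge on the left shows that $\varphi_{ki}$ does not depend on its edge. Taking $i=j=k$ gives $\varphi_{ii}=\mathrm{id}$.

The charts therefore glue along these open subspaces to an analytic space $X^\vee$ [Be, §1.3]. The functions $W_i$ and the projections $\tau$ glue to $W^\vee$ and $\pi^\vee$. The space is Hausdorff, because $B$ and the charts $(\pi^\vee)^{-1}(U_i)=Z_i$ are.

*Independence of choices.* The only remaining choice is the family $(U_q)$. Shrinking these neighbourhoods restricts the charts and the transition maps, and the smaller charts still cover. So the glued triple is unchanged. Any two such families have a common shrinking, which proves independence. Shrinking also proves compatibility with restriction to open subsets.

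Finally, let $I=[0,1]$. The charts with $t=0$ already cover $X^\vee$, and their edges can be chosen in $B\times\{0\}$. So the glued triple is that of the $J$-field $(J_{q,0})$. For the same reason, it is that of $(J_{q,1})$. ∎

## 6. Proof of the theorem

**Existence.** Choose compact sets $K_0\subset K_1\subset\cdots$ whose interiors cover $B_0$, and choose $J^m\in\mathfrak J_{K_m}$. By (A1), we can join $J^m$ to $J^{m+1}$ by a smooth path in $\mathfrak J_{K_m}$ that is constant near its ends. This gives a ray.

Given a ray, choose a smooth function $\rho:B_0\to[0,\infty)$ such that
$$J^t\in\mathfrak J_{\{q\}}\qquad\text{for all }t\ge\rho(q).\tag{8}$$
This condition is convex in $\rho$, and large constants satisfy it locally. So $\rho$ exists by a partition of unity. Apply Proposition 6 to the $J$-field $q\mapsto J^{\rho(q)}$. This gives $(X_0^\vee,W^\vee,\pi^\vee)$, with the asserted charts and gluing maps.

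**Part (i).** By convexity, different choices of $\rho$ give homotopic $J$-fields. A homotopy of rays admits a common $\rho$, and so also gives a homotopy of $J$-fields. By Proposition 6, the triple depends at most on the homotopy class of the ray.

On a relatively compact open set $B$, a large constant satisfies (8). So over $B$ the triple is that of a constant $J$-field with $J\in\mathfrak J_{\overline B}$. Any two such $J$ are joined by a smooth path in $\mathfrak J_{\overline B}$, by (A1). Thus the triple over $B$ is independent of all choices. This includes the case of compact $B_0$.

Suppose instead that all $\mathfrak J_K$ are simply connected, and take $K_0=\varnothing$. Given two rays, choose $0=t_0<t_1<\cdots$, tending to infinity, so that both lie in $\mathfrak J_{K_m}$ for $t\ge t_m$. Join their values at $t_m$ inside $\mathfrak J_{K_m}$. Then fill the resulting square over $[t_m,t_{m+1}]$ inside $\mathfrak J_{K_m}$. This shows that any two rays are homotopic.

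**Assumption (A2) does not depend on choices.** Consider two choices of $J\in\mathfrak J_{\{q\}}$, Floer structure and splitting for one fibre $L_q$. By (A1), Lemma 1 and (I4), they are joined by an edge. Corollary 5 gives
$$\mathcal O(\Delta)/\mathfrak a_1\cong\mathcal O(\Delta)/\mathfrak a_0$$
for a small polytope $\Delta$ around $q$.

If $Q_0=0$, the composite $\mathcal O(\Delta)\to\mathcal O(\Delta)/\mathfrak a_1\cong\mathcal O(\Delta)$ is a surjective endomorphism of a Noetherian ring. It is therefore injective, and so $Q_1=0$ as a series.

**Parts (ii) and (iii).** Under (A2), every chart is thus all of $\mathcal T|_{U_q}$. So $\pi^\vee$ is locally isomorphic to $\tau$ over the identity of the base. By §2.1, it is an affinoid torus fibration and induces the integral affine structure of $\pi_0$. A chart centred at $q$ identifies the closed points over $q$ with $H^1(L_q;U_\Lambda)$.

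Without (A2), that chart is the zero locus of the obstruction ideal in $\mathcal T|_{U_q}$. Its closed points over $q$ are the local systems $\xi\in H^1(L_q;U_\Lambda)$ satisfying
$$\sum_{\mu(\beta)=0}T^{E_\beta(q)}\,\xi(\partial\beta)\,m^{\mathrm{can}}_{0,\beta}=0.$$
Existence and (i) did not use (A2). This proves the last assertion and completes the proof. ∎

**Remark (comparison with the Tu–Yuan gluing).** This remark is not used above, and its notation is that of [Y1]. Yuan's map for an edge is $z^\ell\mapsto z^\ell\exp\langle d\ell,x(1)\rangle$. Here $x(s)=\sum z_\beta\,\mathfrak C^{[0,s]}_{0,\beta}$ is obtained by integrating his pseudo-isotopy of minimal models.

Modulo $\mathfrak a_0$, the path $x$ is a weak Maurer–Cartan element of that pseudo-isotopy. His unital morphism $\mathfrak I$ to the de Rham model sends it to a solution of $F=0$ on the edge. At each end $s\in\{0,1\}$, this solution is the harmonic form $x(s)$ plus a coexact form. Since $x(0)=0$, Proposition 4 and (6) show that his map is $\varphi_e$. So the two constructions glue by the same maps.
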